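\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\HH{\mathcal H}
\def\MM{\mathcal M}
\def\Ex{\mathcal E}
\def\GG{\mathcal G}
\def\zz{\mathbf z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title[Inverse learning and white noise]{Inverse learning and the white noise model under arbitrary metric losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the recovery of $f$ from $m$ noisy values of $A(f)$ at random points with its recovery from $A(f)$ in Gaussian white noise of level $m^{-1/2}$. The forward map, the solution class and the metric measuring the error are arbitrary. The regression functions need some H\"older regularity, but its order may be any positive number. After a constant change of the noise level, every white noise estimator has a sample version with at most twice its expected error at every solution, up to negligible terms. The factor two is optimal. For bounded outputs we prove a converse. Hence, under a doubling condition that is automatic for linear problems, the two models have the same minimax rates, logarithmic factors included. This holds in the range where Le Cam equivalence fails.
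\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ map a set $F$ of candidate solutions to real functions on a Polish space $X$. In statistical inverse learning one observes independent pairs $\zz=((x_i,y_i))_{i=1}^m$ with
\begin{equation}\label{eq:learn}
y_i=A(f)(x_i)+\varepsilon_i,\qquad x_i\sim\nu,\qquad \EE[\varepsilon_i\mid x_i]=0 .
\end{equation}
The older theory of statistical inverse problems works with
\begin{equation}\label{eq:wn}
g^\delta=A(f)+\delta\xi ,
\end{equation}
where $\xi$ is Gaussian white noise on $L^2(\nu)$. In both models the task is to estimate a quantity $S(f)$, most often $f$ itself.

Model \eqref{eq:wn} is much easier to analyze, and its rates are the benchmark for \eqref{eq:learn}. Blanchard and M\"ucke \cite[\S1.3]{BM} remark that ``as a general rule one expects a correspondence between optimal convergence rates in both settings''. The learning literature has examined this rule case by case: for spectral regularization \cite{BM}, in Hilbert scales \cite{RM}, for nonlinear maps \cite{RBM}, and for $\ell^1$ penalties \cite{RBHR}; see the survey \cite{AHM}. Each case needs its own perturbation analysis, which may fall short of the benchmark. In the study of Rastogi and Math\'e \cite{RM}, our starting point, optimality is shown only for regular solutions and under a lifting condition, and a data-driven parameter choice is left open. We prove the general rule.

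The established route from one model to the other is asymptotic equivalence in the sense of Le Cam \cite{LeCam}. It was proved by Brown and Low \cite{BL}, for random design in \cite{BCLZ,Reiss}, and for densities by Nussbaum \cite{Nuss}. These results need smoothness $s>n/2$ on an $n$-dimensional domain. The restriction is real: for $n=1$ equivalence fails at $s=1/2$ \cite{BZ}, see also \cite{ES}. In a different direction, Bartl and Mendelson \cite{BaMe} attain a Gaussian benchmark for uniform mean estimation. Their chaining argument is tied to that particular problem.

Our results can be summarized as follows.
\begin{itemize}
\item Every estimator for \eqref{eq:wn} with $\delta=Cm^{-1/2}$ has a counterpart for \eqref{eq:learn} with essentially at most twice its error (Theorem~\ref{thm:up}). The bound holds at every $f$, so adaptivity is inherited.
\item For bounded outputs the converse holds up to a constant (Theorem~\ref{thm:down}). The minimax rates therefore agree without logarithmic loss (Corollary~\ref{cor:rates}).
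\item The error may be measured in any metric. No structure of $A$, $F$ or $S$ is used, apart from H\"older regularity of $A(F)$ of some order $s>0$.
\item For an unknown design density the same holds with a white noise model in which the operator is noisy as well (Theorem~\ref{thm:design}).
\item The factor two is optimal, and under our assumptions white noise cannot be simulated from the sample (Proposition~\ref{prop:sharp}).
\end{itemize}

Since the data cannot be simulated, we reproduce something smaller, namely the joint law of the parameter and one draw from the posterior. For a mixture of Gaussian and Poisson observations, this law is almost determined by finitely many moments of the L\'evy measure. A quadrature formula then trades a Gaussian component for Poisson components that can be manufactured from the sample. In the opposite direction the trade leaves a weak Poisson component, which we remove in boundedly many resampling steps.

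Several ingredients have predecessors. Differentiating along a path of channels is standard in Bayesian inference \cite{GSV,AW,BarMac}, and \cite{KXZ} compares the normalized mutual information of weak channels with that of Gaussian ones. That a posterior draw loses at most a factor two is well known, see \cite{JKDP}. The converse uses the less noisy order of \cite{KM} and the pigeonhole argument behind the pinning lemma \cite{Mon,RT}. Its resampling step resembles the proof of the spread lemma in \cite{MNSZ}.

Section~\ref{sec:notation} contains the assumptions and the tools. The two comparison theorems are proved in Section~\ref{sec:analysis}. Section~\ref{sec:rates} treats minimax rates, Hilbert scales and unknown designs, and Section~\ref{sec:opt} discusses optimality. The appendices contain the proofs of the tools and the probabilistic bounds.

\section{Notation and Assumptions}\label{sec:notation}

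The letter $C$ denotes universal constants, $|\alpha|$ is the total variation norm of a measure, and $I(\cdot\,;\cdot\mid\cdot)$ is conditional mutual information. Estimators may be randomized. The design $\nu$ is known, except in \S\ref{sec:design}.

\subsection{Loss, noise and regularity}

\begin{assumption}[Loss]\label{ass:loss}
The map $S$ takes $F$ into a metric space $(E,d)$ of diameter $\Delta<\infty$. The set $E$ carries a compact metrizable topology for which $d$ is lower semicontinuous on $E\times E$.
\end{assumption}

The topology serves only to define measurability and to apply a minimax theorem. Compact metric spaces qualify, so Wasserstein distances, Hausdorff distances and distances modulo a symmetry group are covered. So are closed balls in the dual of a separable Banach space, with the weak$^*$ topology. This includes Hilbert, $L^p$ and supremum norms.

A \emph{model} $\MM$ is a set of pairs $\theta=(f,\rho)$, where $f\in F$ and $\rho$ is a law of $(x,y)$ with marginal $\nu$ and regression function $A(f)$. We write $u_\theta=S(f)$.

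\begin{assumption}[Noise]\label{ass:noise}
There is $M>0$ such that one of the following holds throughout $\MM$.
\begin{enumerate}[(a)]
\item $|y|\le M$ almost surely.
\item $\EE[|y|^5\mid x]\le M^5$ almost surely, and $y-A(f)(x)$ is independent of $x$.
\end{enumerate}
\end{assumption}

The noise law is unknown in both cases. A special instance of (a) is that of \emph{two-point outputs}: $y=\pm M$ with conditional probabilities $\frac12(1\pm A(f)(x)/M)$.

\begin{assumption}[Positive regularity]\label{ass:reg}
There are $c_0>0$ and $D\ge1$ with the following property. For every $0<h\le1$ the space $X$ has a measurable partition into cells of $\nu$-measure at least $c_0h^D$, such that each $A(f)$, $f\in F$, oscillates by at most $hM$ on each cell.
\end{assumption}

\begin{example}\label{ex:holder}
Let $X$ be a compact metric space in which balls of radius $r\le1$ have measure at least $cr^n$. Let $A(F)$ be bounded in the H\"older space of order $s\in(0,1]$. The Voronoi cells of maximal separated sets show that Assumption~\ref{ass:reg} holds with $D=\max(1,n/s)$. In particular it holds when $A(F)$ is bounded in a reproducing kernel Hilbert space with H\"older continuous kernel.
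\end{example}

A \emph{loss function} is a nondecreasing, left-continuous $\ell:[0,\infty)\to[0,\infty)$. We put $c_\ell=1$ if $\ell$ is convex and $c_\ell=2$ otherwise.

\subsection{Infinitely divisible experiments}\label{sec:id}

Let $\Theta$ be finite, with a prior $\pi$ and targets $u_\theta\in E$. Let $(\Omega,\lambda)$ be a $\sigma$-finite standard Borel space. Let $v_\theta:\Omega\to\RR$ be functions with $|v_\theta|\le V\in L^2(\lambda)$, and fix $\beta\le1/2$.

\begin{definition}
A kernel $\alpha=(\alpha_\omega)_{\omega\in\Omega}$ of measures on $\RR$ with uniformly bounded masses is \emph{admissible} if $b=\alpha_\omega(\{0\})$ does not depend on $\omega$, if $|\psi|V(\omega)\le\beta$ for $\psi$ in the support of $\alpha_\omega$, and if $\iint_{\psi\ne0}\psi^{-2}\alpha_\omega(d\psi)\lambda(d\omega)<\infty$. The experiment $\Ex(\alpha)$ consists of two independent observations: $\sqrt b\,v_\theta+\xi$, with $\xi$ white noise on $L^2(\lambda)$, and a Poisson process on $\Omega\times(\RR\setminus\{0\})$ with intensity
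\[
\bigl(1+\psi v_\theta(\omega)\bigr)\,\psi^{-2}\alpha_\omega(d\psi)\,\lambda(d\omega).
\]
\end{definition}

Writing $\mathsf 1_\psi$ for the unit mass at $\psi$, the experiment $\Ex(b\mathsf 1_0)$ is purely Gaussian. The experiment $\Ex(a\mathsf 1_1)$ is a Poisson process with intensity $a(1+v_\theta)\lambda$. By superposition and splitting, $\Ex(\alpha+\alpha')$ is equivalent to observing $\Ex(\alpha)$ and $\Ex(\alpha')$ independently.

Draw $\theta\sim\pi$, observe $\Ex(\alpha)$, and draw $\theta'$ from the posterior. We denote the law of $(\theta,\theta')$ by $Q_\alpha$. The next two propositions are proved in Appendix~\ref{app:A}.

\begin{proposition}[Moment matching]\label{prop:match}
Let $\alpha,\alpha'$ be admissible, let $K\ge1$, and suppose that $\alpha_\omega$ and $\alpha'_\omega$ have the same moments of orders $0,\dots,K-1$ for all $\omega$. Then
\[
e^{-\eta}Q_\alpha\le Q_{\alpha'}\le e^{\eta}Q_\alpha,\qquad \eta=16\beta^K\int V^2|\alpha'_\omega|\,\lambda(d\omega).
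\]
Consequently, if $u$ is any estimator based on $\Ex(\alpha)$ and $\theta'$ is a posterior draw based on $\Ex(\alpha')$, then for every loss function
\begin{equation}\label{eq:match}
\EE\,\ell\bigl(\tfrac12d(u_{\theta'},u_\theta)\bigr)\le c_\ell\,e^\eta\,\EE\,\ell\bigl(d(u,u_\theta)\bigr).
\end{equation}
\end{proposition}

The bound depends neither on the size of $\Theta$ nor on the metric.

\begin{proposition}[Information bounds]\label{prop:info}
Let $\alpha$ be admissible.
\begin{enumerate}[(i)]
\item $I(\theta;\Ex(\alpha))\le\int V^2|\alpha_\omega|\,\lambda(d\omega)$.
\item Suppose that $|\alpha_\omega|\le b/4$ for all $\omega$. Let $(U,Z)$ be jointly distributed with $\theta$, where $U$ takes finitely many values. If the experiments are performed independently of $(U,Z)$ given $\theta$, then
\[
I(U;\Ex(\alpha)\mid Z)\le I(U;\Ex(b\mathsf 1_0)\mid Z).
\]
\end{enumerate}
\end{proposition}

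\subsection{Quadrature and finite priors}

\begin{lemma}\label{lem:quad}
Let $K\ge1$. There are finitely supported signed measures with the following properties, where $P$ ranges over the polynomials of degree at most $K$.
\begin{enumerate}[(i)]
\item A measure $\kappa$ on $(0,1]$ with $|\kappa|\le2K^2$, such that $\int P\,d\kappa=P'(0)$ whenever $P(0)=0$.
\item For each $T\ge2$, a measure $\kappa$ on $[-T,T]$ with $|\kappa|\le2K/T$, such that $\int P\,d\kappa=P(1)-P(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities of Markov and Bernstein \cite[Ch.~5]{BE} give $|P'(0)|\le2K^2\max_{[0,1]}|P|$ and $|P'(t)|\le K(T^2-t^2)^{-1/2}\max_{[-T,T]}|P|$. This bounds the norms of the two functionals. The dual unit ball of a finite-dimensional space of continuous functions on an interval is the convex hull of the signed point evaluations. In (i) an atom at $0$ can be discarded.
\end{proof}

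We also use the following form of the minimax theorem, cf.\ \cite[Ch.~2]{LeCam}.

\begin{lemma}\label{lem:minimax}
Consider a dominated family $(P_\theta)$ on a standard Borel space, bounded lower semicontinuous losses $\ell_\theta:E\to[0,\infty)$, and numbers $r_\theta$. Suppose that the Bayes risk of every finitely supported prior $\pi$ is at most $\sum\pi_\theta r_\theta$. Then there is one estimator whose risk is at most $r_\theta$ at every $\theta$.
\end{lemma}

\begin{proof}
Let $P$ be a dominating probability. The Markov kernels into $E$, modulo $P$-null sets, form a compact convex set for the weak$^*$ topology induced by $L^1(P;C(E))$. Each risk is affine and lower semicontinuous on it. By Ky Fan's minimax theorem, finitely many of the closed constraints ``risk at $\theta$ is at most $r_\theta$'' can be met simultaneously. By compactness all of them can.
\end{proof}

\section{Comparison of the two models}\label{sec:analysis}

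In the proofs we scale the outputs so that $M=1$. We write $g=A(f)$ and
\[
h_m=m^{-1/(2D+4)} .
\]

\subsection{From white noise to samples}

\begin{theorem}\label{thm:up}
Suppose that Assumptions~\ref{ass:loss}--\ref{ass:reg} hold. Let $m\ge m_0(c_0,D)$ and $\delta=CMD/\sqrt m$. For every loss function $\ell$ and every estimator $u^\delta$ in model \eqref{eq:wn} there is an estimator $u_\zz$ in model \eqref{eq:learn} such that, for all $(f,\rho)\in\MM$,
\[
\EE\,\ell\bigl(\tfrac12d(u_\zz,S(f))\bigr)\le c_\ell\Bigl(1+\frac8m\Bigr)\EE\,\ell\bigl(d(u^\delta,S(f))\bigr)+\ell(\Delta/2)\,e^{-m^{1/3}} .
\]
If only Assumption~\ref{ass:loss} and $\EE[|y|^5\mid x]\le M^5$ are assumed, the same holds for $m\ge20$ with $\delta=CM\log m/\sqrt m$ and without the last term.
\end{theorem}

The choice $\ell(t)=t^p$, $p\ge1$, compares moments of the error, and $\ell(t)=\mathbf 1\{t>r\}$ compares confidence bounds. The proof also allows $u^\delta$ to take values in a larger metric space containing $E$. We begin with a version for Poisson processes.

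\begin{proposition}\label{prop:up}
Let $\mu$ be a probability on $\Omega$, let $\tau:\Omega\to(0,1]$ be measurable, and put $\lambda=\tau^{-2}\mu$. Let $\Theta$ be finite. Let $p_0$ and $p_\theta$, $\theta\in\Theta$, satisfy
\[
0\le p_0,\,p_\theta\le\tau^4,\qquad |p_\theta-p_0|\le h\le1 .
\]
For $a>0$ and an integer $K\ge1$ put $b=a/(4K^2)$. Given a prior and an estimator $u$ based on $p_\theta+b^{-1/2}\xi$ in $L^2(\lambda)$, there is a $\Theta$-valued estimator $\theta'$, based on a Poisson process with intensity $ap_\theta\mu$, for which \eqref{eq:match} holds with $\eta=8a(\sqrt h/2)^K$.
\end{proposition}

\begin{proof}
Put $v_\theta=p_\theta-p_0$ and $V=\min(\tau^4,h)$. Then $V\le\sqrt h\,\tau^2$ and $\int V^2d\lambda\le1$. Take $\kappa$ from Lemma~\ref{lem:quad}(i). Let $\kappa_\omega$ be $2\tau(\omega)^2$ times the image of $\kappa$ under $t\mapsto t/(2\tau(\omega)^2)$. This measure lives on $(0,1/(2\tau^2)]$, it satisfies the same quadrature identity, and $|\kappa_\omega|\le4K^2\tau^2$. With its Jordan decomposition $\kappa_\omega^+-\kappa_\omega^-$ we define
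\[
\alpha_\omega=b\mathsf 1_0+b\psi\,\kappa^-_\omega(d\psi),\qquad \alpha'_\omega=b\psi\,\kappa^+_\omega(d\psi).
\]
Both kernels are admissible with $\beta=\sqrt h/2$, and $|\alpha'_\omega|\le2K^2b=a/2$. For $0\le j<K$ we have $\int\psi^{j+1}d\kappa_\omega=\mathbf 1\{j=0\}$, so their moments of these orders agree. The estimator $u$ can be computed from the Gaussian part of $\Ex(\alpha)$. By Proposition~\ref{prop:match} it remains to generate $\Ex(\alpha')$ from the given process.

The required intensity is
\[
(1+\psi v_\theta)\psi^{-2}\alpha'_\omega(d\psi)\lambda(d\omega)
=b\,p_\theta\,\kappa_\omega^+(d\psi)\lambda(d\omega)+b\,(\psi^{-1}-p_0)\,\kappa_\omega^+(d\psi)\lambda(d\omega).
\]
Give each observed point $\omega$ a mark $\psi$ according to the sub-probability $\kappa_\omega^+/(4K^2\tau^2)$, and delete it with the remaining probability. This produces the first term. The second term is nonnegative because $\psi p_0\le\tau^2/2$. It does not involve $\theta$, so we can add an independent Poisson process with this intensity.
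\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
\emph{Step 1: Randomization.}
In case (a) replace $y$ by a sign $\tilde y$ with $\EE[\tilde y\mid x,y]=y$. Otherwise let $\tilde y$ be $y$ plus an independent uniform variable on $[-1,1]$. Then $\EE[\tilde y\mid x]=g(x)$, and the laws of $(x,\tilde y)$ form a dominated family. Markov's inequality gives
\[
\mathbb P(|\tilde y|>t\mid x)\le\tau(t)^4,\qquad \tau(t)=\min\{1,(2/t)^{5/4}\},\qquad\int_0^\infty\tau(t)\,dt=10 .
\]
Let $\Omega=X\times(0,\infty)\times\{\pm1\}$, let $\mu$ be the product of $\nu$, $\tau(t)dt/10$ and the uniform law, and put
\[
p_\theta(x,t,\sigma)=\mathbb P(\sigma\tilde y>t\mid x).
\]
Take a Poisson$(a)$ number of observations. Attach to each an independent pair $(t,\sigma)$ distributed as under $\mu$, and keep $(x,t,\sigma)$ if $\sigma\tilde y>t$. The result is a Poisson process with intensity $ap_\theta\mu$.

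\emph{Step 2: Identification of the Gaussian experiment.}
The map $(\mathcal J\varphi)(x,t,\sigma)=\sigma\tau(t)\varphi(x)$ is an isometry from $L^2(\nu)$ into $L^2(\lambda)$, where $\lambda=\tau^{-2}\mu$. Moreover,
\[
\langle p_\theta,\mathcal J\varphi\rangle_\lambda=\frac1{20}\int\varphi(x)\int_0^\infty\bigl[\mathbb P(\tilde y>t\mid x)-\mathbb P(\tilde y<-t\mid x)\bigr]dt\,\nu(dx)=\frac{\langle g,\varphi\rangle_\nu}{20}.
\]
Hence $p_\theta+b^{-1/2}\xi$ yields an observation \eqref{eq:wn} at any level $\delta\ge20b^{-1/2}$. We take $a=m/4$, so that this condition reads $\delta\ge80K/\sqrt m$.

\emph{Step 3: Localization.}
By Lemma~\ref{lem:minimax} it suffices to bound the Bayes risk of a finitely supported prior. Use the first $\lfloor m/2\rfloor$ observations to compute the pilot $p_0$ of Lemma~\ref{lem:pilot}(i). Call $\theta$ \emph{good} if $|p_\theta-p_0|\le h_m$ almost everywhere. The true parameter is good with probability at least $1-e^{-m^{1/3}}$, and otherwise the loss is at most $\ell(\Delta/2)$.

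Condition on these observations. Apply Proposition~\ref{prop:up} to the current posterior restricted to the good parameters, with $h=h_m$ and $K=\lceil8D+16\rceil\le25D$. Then $h^{K/2}\le m^{-2}$ and $\eta\le2/m$.

The resulting rule uses a Poisson$(m/4)$ number of further observations. This number is independent of $\theta$, and it exceeds $m/2$ with probability at most $4/m$ by Chebyshev's inequality. We draw it conditionally on being at most $m/2$. This multiplies the expected loss by at most $(1-4/m)^{-1}$, and $e^{2/m}(1-4/m)^{-1}\le1+8/m$ for $m\ge20$.

The white noise risk of $u^\delta$ depends on $\theta$ only. Averaging over the first observations therefore gives the asserted bound, averaged over the prior. No measurable selection is needed here: the Bayes rule with values in the finite set $\{u_\theta\}$ is measurable, and it is conditionally at least as good as our rule.

For the last assertion we omit the pilot and take $p_0=0$, $h=1$ and $K=\lceil2\log_2m\rceil$. Again $\eta\le2/m$.
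\end{proof}

\subsection{From samples to white noise}

\begin{theorem}\label{thm:down}
Suppose that Assumptions~\ref{ass:loss} and~\ref{ass:reg} hold and that $|A(f)|\le M/2$ for all $f\in F$. Let $k\ge1$, $m\ge m_0(c_0,D,k)$ and $\delta=M/(4\sqrt m)$. For every estimator $u_\zz$ in model \eqref{eq:learn} with two-point outputs there is an estimator $u^\delta$ in model \eqref{eq:wn} such that, for all $f\in F$,
\[
\EE\,d(u^\delta,S(f))\le CkD\;\EE\,d(u_\zz,S(f))+\Delta m^{-k}.
\]
\end{theorem}

Moment matching alone cannot give this result, because a Gaussian kernel $b\mathsf 1_0$ has second moment zero. A Poisson component always remains. It can be made weak, however, and then removed.

\begin{proposition}\label{prop:down}
Let $\lambda$ be a probability, let $\Theta$ be finite, and let $|v_\theta|\le h\le1/4$. Let $a>0$, and let $K,J,N$ be positive integers with $8KJN\sqrt h\le1$. Fix a prior. If some estimator $u$ based on $\Ex(a\mathsf 1_1)$ has $\EE\,d(u,u_\theta)\le r$, then some $\Theta$-valued estimator $\theta^*$ based on $\Ex(2a\mathsf 1_0)$ has
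\[
\EE\,d(u_{\theta^*},u_\theta)\le2(2J+1)\exp(2ah^{K/2})\,r+\Delta\sqrt{aN^{-J}} .
\]
\end{proposition}

\begin{proof}
We abbreviate $d(u_\theta,u_{\theta'})$ to $d(\theta,\theta')$.

\emph{Step 1: Reduction to a weak Poisson component.}
Take $\kappa=\kappa^+-\kappa^-$ from Lemma~\ref{lem:quad}(ii) with $T=h^{-1/2}$, and put
\[
\alpha=a\mathsf 1_1+a\kappa^-,\qquad\alpha'=a\mathsf 1_0+a\kappa^+ .
\]
These kernels are admissible with $V=h$ and $\beta=\sqrt h$. Their moments of order less than $K$ agree, and $|\alpha'|\le2a$. The estimator $u$ can be computed from $\Ex(\alpha)$. Let $G$ and $P$ be independent observations of $\Ex(a\mathsf 1_0)$ and $\Ex(a\kappa^+)$, and include an independent random seed in $P$. Proposition~\ref{prop:match} gives a $\Theta$-valued function $\vartheta$ with
\[
\EE\,d(\vartheta(G,P),\theta)\le r':=2\exp(2ah^{K/2})\,r .
\]
Call an observation of $\Ex(b\mathsf 1_0)$ with $b=8K\sqrt h\,a$ a \emph{block}. Since $a|\kappa^+|\le b/4$, Proposition~\ref{prop:info}(ii) shows that $P$ is no more informative than one block. Since $JNb\le a$, the experiment $\Ex(2a\mathsf 1_0)$ provides $G$ together with $JN$ independent blocks.

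\emph{Step 2: Resampling.}
For $j=0,\dots,J$ we construct a joint law of $(\theta,Z_j,U_j)$, where $Z_j$ consists of $G$ and at most $jN$ blocks, $U_j\in\Theta$, and
\begin{equation}\label{eq:inv}
I(U_j;\theta\mid Z_j)\le aN^{-j},\qquad\EE\,d(U_j,\theta)\le(2j+1)r'.
\end{equation}
The variables $U_j$ are auxiliary and need not be observable. Start with $Z_0=G$ and $U_0=\vartheta(G,P)$. Then $I(U_0;\theta\mid G)\le I(\theta;P)\le a$ by Proposition~\ref{prop:info}(i).

Given $(\theta,Z_j,U_j)$, draw fresh blocks $B_1,\dots,B_N$ under $\theta$. By the chain rule and data processing,
\[
\sum_{i=1}^NI(U_j;B_i\mid Z_j,B_1,\dots,B_{i-1})\le I(U_j;\theta\mid Z_j)\le aN^{-j}.
\]
Fix an index $i$ whose term is at most $aN^{-j-1}$, and put $Z_{j+1}=(Z_j,B_1,\dots,B_{i-1})$. Draw a fresh copy $\tilde P$ of $P$ under $\theta$. Finally, draw $U_{j+1}$ from the conditional law of $U_j$ given $(Z_{j+1},\tilde P)$, using independent randomness. Then
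\begin{align*}
I(U_{j+1};\theta\mid Z_{j+1})&\le I(U_{j+1};\tilde P\mid Z_{j+1})=I(U_j;\tilde P\mid Z_{j+1})\\
&\le I(U_j;B_i\mid Z_{j+1})\le aN^{-j-1}.
\end{align*}
The variable $\tilde\theta=\vartheta(G,\tilde P)$ satisfies $\EE\,d(\tilde\theta,\theta)\le r'$. It is a function of $(Z_{j+1},\tilde P)$, so $(U_{j+1},\tilde\theta)$ and $(U_j,\tilde\theta)$ have the same law. Therefore
\[
\EE\,d(U_{j+1},\theta)\le\EE\,d(U_j,\tilde\theta)+r'\le\EE\,d(U_j,\theta)+2r',
\]
which proves \eqref{eq:inv} for $j+1$.

\emph{Step 3: The estimator.}
Observe $Z_J$ and draw $\theta^*$ from the conditional law of $U_J$ given $Z_J$. By \eqref{eq:inv} and Pinsker's inequality, the laws of $(\theta,\theta^*)$ and $(\theta,U_J)$ are within $\sqrt{aN^{-J}}$ in total variation. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
The laws of $g^\delta$ form a dominated family, so by Lemma~\ref{lem:minimax} we may fix a finitely supported prior on $F$. Split $g^\delta$ into two independent observations at level $(8m)^{-1/2}$. From the first, compute the pilot $g_0$ of Lemma~\ref{lem:pilot}(ii). As in the preceding proof, we condition on this observation and restrict the posterior to those $f$ with $|g-g_0|\le2h_m$. The exceptional event costs at most $\Delta e^{-m^{1/3}}$.

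On $\Omega=X\times\{\pm1\}$ put
\[
\lambda(dx,\{\sigma\})=\tfrac12(1+\sigma g_0(x))\,\nu(dx),\qquad v_f(x,\sigma)=\frac{\sigma(g-g_0)(x)}{1+\sigma g_0(x)} .
\]
Then $|v_f|\le h:=4h_m$, and $(1+v_f)\lambda$ is the law of one observation with two-point output. Take $a=2m$. The experiment $\Ex(a\mathsf 1_1)$ contains at least $m$ observations, except with probability $e^{-m/4}$. Hence $u_\zz$ can be used in it at an additional cost of $\Delta e^{-m/4}$.

The map $\varphi\mapsto\sigma\varphi/(1+\sigma g_0)$ from $L^2(\nu)$ to $L^2(\lambda)$ has squared norm at most $4/3$. Subtract $g_0$ from the second white noise observation and apply this map. We obtain $v_f$ plus Gaussian noise whose covariance is at most $1/(6m)\le1/(2a)$. Adding independent noise yields $\Ex(2a\mathsf 1_0)$.

Now apply Proposition~\ref{prop:down} with
\[
K=\lceil12D+24\rceil,\qquad N=\lceil h_m^{-1/4}\rceil,\qquad J=\lceil(8D+16)(2k+2)\rceil .
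\]
As $m\to\infty$ we have $8KJN\sqrt h\to0$ and $2ah^{K/2}\le4\cdot2^Km^{-2}\to0$. Also $aN^{-J}\le2m^{-2k-1}$. For large $m$ the multiplicative factor is thus at most $3(2J+1)\le600kD$, and the additive terms sum to at most $\Delta m^{-k}$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

\subsection{Minimax rates}

Let $R_m$ and $R(\delta)$ be the minimax values of $\EE\,d(\cdot,S(f))$ in model \eqref{eq:learn} over $\MM$ and in model \eqref{eq:wn} over $F$, respectively.

\begin{corollary}\label{cor:rates}
Suppose that Assumptions~\ref{ass:loss}--\ref{ass:reg} hold, that $|A(f)|\le M/2$ on $F$, and that $\MM$ contains the two-point law of each $f\in F$. Then for $k\ge1$ and large $m$,
\[
\frac{R\bigl(M/(4\sqrt m)\bigr)-\Delta m^{-k}}{CkD}\le R_m\le3R\bigl(CMD/\sqrt m\bigr)+\Delta e^{-m^{1/3}} .
\]
If $R(2\delta)\le C_1R(\delta)$ for some $C_1$ and all small $\delta$, then
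\[
R_m\asymp R(m^{-1/2}).
\]
This doubling condition holds whenever $F$ is a convex set containing $0$, the maps $A$ and $S$ are linear, and $E$ is a centered ball in the dual of a separable Banach space.
\end{corollary}

\begin{proof}
The bounds follow from Theorems~\ref{thm:up} and~\ref{thm:down}. Unless $S$ is constant, the nondecreasing function $R$ is positive by the two-point bound. Doubling then gives $R(\delta)\ge c\,\delta^{\log_2C_1}$, so the remainders are negligible for large $k$.

In the linear case $g^{2\delta}/2$ is an observation of $f/2\in F$ at level $\delta$. Estimate $S(f/2)$, multiply by two, and retract radially onto $E$. The retraction at most doubles the error, so $R(2\delta)\le4R(\delta)$.
\end{proof}

Both theorems compare risks at each $f$. Taking for $F$ a union of smoothness classes, we see that adaptive rates transfer as well. So do lower bounds on the price of adaptation.

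\subsection{Hilbert scales}

Let $L$ be a self-adjoint, strictly positive operator with compact inverse on a Hilbert space $\HH$. Let $\Pi_t$ be its spectral projection onto $(0,t]$. Let $A$ be linear, let $F=\{f:\norm{L^rf}_\HH\le R^\dagger\}$ with $r>0$, and suppose the one-sided link condition
\begin{equation}\label{eq:link}
\norm{L^{-\gamma}f}_\HH\le\norm{Af}_{L^2(\nu)},\qquad f\in\HH,
\end{equation}
for some $\gamma\ge0$. We estimate $f$ in a norm $\norm{\cdot}_*$ which is finite on the eigenvectors of $L$, with $E\supset F$ a ball for this norm.

\begin{corollary}\label{cor:scale}
Under Assumptions~\ref{ass:loss}--\ref{ass:reg} and \eqref{eq:link}, for large $m$,
\[
R_m\le3\inf_{t>0}\Bigl\{\sup_{f\in F}\norm{f-\Pi_tf}_*+\frac{CMD}{\sqrt m}\,\EE\norm{L^\gamma\Pi_t\xi'}_*\Bigr\}+\Delta e^{-m^{1/3}},
\]
where $\xi'$ is white noise on $\HH$. If $\norm{\cdot}_*=\norm{\cdot}_\HH$ and $\operatorname{rank}\Pi_t=O(t^\varkappa)$, then $R_m=O(m^{-r/(2r+2\gamma+\varkappa)})$.
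\end{corollary}

\begin{proof}
By \eqref{eq:link} there is a contraction mapping $Af$ to $L^{-\gamma}f$. Applying it to $g^\delta$ and adding independent noise gives $L^{-\gamma}f+\delta\xi'$. Apply $L^\gamma\Pi_t$ and use Theorem~\ref{thm:up}. In the norm of $\HH$ the two terms are $O(t^{-r})$ and $O(m^{-1/2}t^{\gamma+\varkappa/2})$.
\end{proof}

\begin{remark}
With the link exponent $a$ and the effective dimension exponent $b$ of \cite[\S5]{RM}, one has $\gamma=\frac1{2a}-1$ and $\varkappa=b/a$. The rate becomes $m^{-ar/(2ar+b+1-2a)}$ for every $r>0$. In the oversmoothing range $r<1$ the rate in \cite{RM} is the slower $m^{-ar/(b+1)}$, obtained there for an unknown design. This Hilbert norm rate only illustrates the transfer; related bounds appear in \cite{FS}. By Theorem~\ref{thm:up}, the data-driven white noise procedures of \cite{CT} also have sample versions on bounded sets of solutions.
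\end{remark}

\subsection{Unknown design}\label{sec:design}

Now let the design be $w\nu$, where the density $w$ is unknown and is part of the parameter. The target may depend on $w$. The Gaussian counterpart consists of
\begin{equation}\label{eq:wn2}
w+\delta\xi_1\qquad\text{and}\qquad M^{-1}w\,A(f)+\delta\xi_2 ,
\end{equation}
with independent white noises on $L^2(\nu)$.

\begin{theorem}\label{thm:design}
Suppose that Assumptions~\ref{ass:loss}, \ref{ass:noise}(a) and~\ref{ass:reg} hold. Suppose also that every $w$ satisfies $W^{-1}\le w\le W$ and oscillates by at most $h$ on the cells of Assumption~\ref{ass:reg}. Then the first assertion of Theorem~\ref{thm:up} holds for model \eqref{eq:wn2} with $\delta=C_{D,W}/\sqrt m$. If $|A(f)|\le M/2$, then Theorem~\ref{thm:down} holds for \eqref{eq:wn2} with $\delta=c_W/\sqrt m$. In both cases $m_0$ also depends on $W$.
\end{theorem}

\begin{proof}
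After randomization to signs, an observation has density $p_\theta(x,\sigma)=w(x)(1+\sigma g(x))\le2W$ with respect to the product $\mu$ of $\nu$ and the uniform law on $\{\pm1\}$. Splitting $L^2(\mu)$ into even and odd functions of $\sigma$ shows that \eqref{eq:wn2} is the observation $p_\theta+\delta\xi$. In either model, Lemma~\ref{lem:pilot}(iii) provides a pilot $p_0$ with $|p_0-p_\theta|\le(W+3)h_m$.

For Theorem~\ref{thm:up}, truncate $p_0$ to $[0,2W]$. A Poisson$(m/4)$ number of observations is a Poisson process with intensity $\frac{Wm}2\cdot\frac{p_\theta}{2W}\,\mu$. Repeat Step 3 of that proof, applying Proposition~\ref{prop:up} to $p_\theta/(2W)$ with $\tau=1$, $a=Wm/2$, $h=2h_m$ and $K=\lceil12D+24\rceil$. Then $\eta\le4Wm^{-2}\le2/m$ for large $m$.

For Theorem~\ref{thm:down}, note that $p_\theta\ge1/(2W)$. Truncate $p_0$ to $[1/(2W),2W]$ and normalize it to a density. Put $\lambda=p_0\mu$ and $v_\theta=p_\theta/p_0-1$. Then $|v_\theta|\le C_Wh_m$, and multiplication by $1/p_0$ maps $L^2(\mu)$ to $L^2(\lambda)$ with norm at most $C_W$. The rest of that proof is unchanged.
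\end{proof}

The proof uses only the bounds and the regularity of $p_\theta$. It therefore applies equally to direct and indirect density estimation, when the observed densities are H\"older continuous of some positive order and bounded away from zero.

\section{Optimality of the comparison}\label{sec:opt}

For $\ell(t)=t$, Theorem~\ref{thm:up} loses the factor $2+o(1)$. No choice of the constant in the noise level can improve this.

\begin{proposition}\label{prop:sharp}
For every $B>0$ there is a sequence of problems, indexed by $m$, which have two-point outputs and satisfy Assumptions~\ref{ass:loss}--\ref{ass:reg} with $M=c_0=1$, $D=4$ and $\Delta=2$, such that
\[
\limsup_{m\to\infty}R(B/\sqrt m)\le\tfrac12,\qquad\liminf_{m\to\infty}R_m\ge1 .
\]
In particular, the Le Cam deficiency of the sample with respect to $g^{B/\sqrt m}$ does not tend to zero.
\end{proposition}

\begin{proof}
Let $N=\lceil m^{6/5}\rceil$, $h_0=m^{-2/5}$ and $n_0=2m^{3/5}$. Let $\nu$ be uniform on $X=\{1,\dots,N\}$, let $F=\{\pm1\}^N$, and let $A(f)=h_0f$. For large $m$, Assumption~\ref{ass:reg} holds with the trivial partition if $h\ge2h_0$, and with singletons otherwise.

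For $f\ne f'$ put $d_0(f,f')=2$ if $f$ and $f'$ agree in at most $n_0$ coordinates, and $d_0(f,f')=1$ otherwise. This is a metric. The map $S(f)=d_0(f,\cdot)$ embeds it isometrically into $E=[0,2]^F$ with the maximum distance.

In the white noise model, let $e_j$ be the sign of the $j$th observed coordinate $h_0f_j+B\sqrt{N/m}\,\xi_j$. The products $e_jf_j$ are independent, with mean of order $m^{-1/2}$. Their sum has mean of order $m^{7/10}$ and variance at most $N$. Hence, with probability tending to one, $f$ belongs to
\[
\mathcal C=\Bigl\{f'\in F:\sum_je_jf'_j>n_0\Bigr\}.
\]
Two members $f',f''$ of $\mathcal C$ satisfy $\sum_je_j(f'_j+f''_j)>2n_0$, so they agree in more than $n_0$ coordinates. Thus $S(\mathcal C)$ has diameter at most one. Its coordinatewise midpoint is within $1/2$ of each of its points, which gives the first bound.

In the learning model, an output equals $f(x)$ with probability $h_0$ and is a fair sign otherwise. Reveal which outputs are of the first kind. With probability tending to one there are at most $n_0$ of them. Under the uniform prior, reversing all coordinates of $f$ that they do not reveal preserves the posterior and moves $f$ by distance two. The posterior risk of any point of $E$ is then at least one.

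The last assertion follows because the loss is bounded by two.
\end{proof}

\begin{remark}
Theorem~\ref{thm:down} cannot hold for every fixed noise law. With standard Gaussian noise, $m^{-1}\sum y_i^2-1$ estimates $\int g^2d\nu$ at the rate $m^{-1/2}$. In white noise on $[0,1]$ this rate is unattainable for H\"older smoothness below $1/4$, see \cite{ES}. Noise classes of Bernstein type, as used in \cite{BM,RM}, do contain two-point outputs for bounded regression functions and suitable constants.
\end{remark}

\section{Conclusion}

When the regression functions have any positive H\"older regularity, inverse learning and the white noise problem have comparable risks under every metric loss. An upper bound proved in white noise holds for samples. For bounded outputs, a lower bound proved in white noise holds for samples too. The threshold $s>n/2$ of Le Cam equivalence is therefore not needed for the comparison of rates.

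The results have limits. The estimators come from a minimax theorem, and we make no claim about their computational cost. An unknown design is covered only under the conditions of Theorem~\ref{thm:design}. Without Assumption~\ref{ass:reg}, Theorem~\ref{thm:up} loses a logarithm in the noise level, and we do not know whether this is necessary.

\appendix

\section{Proofs of Propositions~\ref{prop:match} and~\ref{prop:info}}\label{app:A}

Let $\EE_0$ denote expectation when $v_\theta$ is replaced by zero. Realize the experiments $\Ex(t\alpha)$, $t\ge0$, as a process with independent increments. The likelihood ratios are
\[
\Lambda^t_\theta=\exp\Bigl(\sqrt b\,\xi_t(v_\theta)-\frac{tb}2\norm{v_\theta}_\lambda^2-t\iint_{\psi\ne0}\frac{v_\theta}\psi\,d\alpha_\omega\,d\lambda\Bigr)\prod_i\bigl(1+\psi_iv_\theta(\omega_i)\bigr).
\]
Here $\xi_t$ is a cylindrical Brownian motion, and the product runs over the Poisson points up to time $t$. These processes are positive martingales with finite moments of all orders.

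Let $\mathcal I$ be a finite set with a map $i\mapsto\theta(i)$ into $\Theta$. For $q\in(0,\infty)^{\mathcal I}$ write $|q|=\sum q_i$, and let $q\Lambda^t$ and $qv$ denote coordinatewise products. By It\^o's formula, the Markov process $q\Lambda^t$ has the generator
\begin{equation}\label{eq:gen}
\GG_\alpha\Phi(q)=\iint\frac{\Phi(q+\psi qv(\omega))-\Phi(q)-\psi\,\Phi'(q)[qv(\omega)]}{\psi^2}\,\alpha_\omega(d\psi)\lambda(d\omega).
\end{equation}
At $\psi=0$ the integrand is read as its limit $\frac12\Phi''(q)[qv,qv]$.

Let $\tilde\Lambda$ be an independent likelihood process for $\alpha'$. Suppose that $\Phi$ is smooth, and that $\Phi$, $\GG_\alpha\Phi$ and $\GG_{\alpha'}\Phi$ are continuous and bounded by a multiple of $|q|$. Dynkin's formula, applied to one process conditionally on the other, shows that $\EE_0\Phi(q\Lambda^{t_1}\tilde\Lambda^{t_2})$ has continuous partial derivatives. The linear bounds supply the uniform integrability. Hence
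\begin{equation}\label{eq:path}
\frac d{dt}\EE_0\Phi(q\Lambda^{1-t}\tilde\Lambda^t)=\EE_0\bigl[(\GG_{\alpha'}\Phi-\GG_\alpha\Phi)(q\Lambda^{1-t}\tilde\Lambda^t)\bigr],\qquad0\le t\le1 .
\end{equation}
For the two functions used below, these conditions can be read off from \eqref{eq:pair} and \eqref{eq:ent}. We write $\bar v=\sum_iq_iv_{\theta(i)}/|q|$, so that $|\bar v|\le V$.

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Take for $\mathcal I$ the support of $\pi$. Fix $\theta,\theta'\in\mathcal I$ and put $\Phi(q)=q_\theta q_{\theta'}/|q|$. Bayes' formula gives $Q_\alpha(\theta,\theta')=\EE_0\Phi(\pi\Lambda^1)$, and likewise for $\alpha'$. The identity
\[
\frac{(1+x)(1+x')}{1+\bar x}-1-(x+x'-\bar x)=\frac{(x-\bar x)(x'-\bar x)}{1+\bar x}
\]
turns \eqref{eq:gen} into
\begin{equation}\label{eq:pair}
\GG_\alpha\Phi(q)=\Phi(q)\int(v_\theta-\bar v)(v_{\theta'}-\bar v)\int\frac{\alpha_\omega(d\psi)}{1+\psi\bar v}\,\lambda(d\omega).
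\end{equation}
Since $|\psi\bar v|\le\beta\le1/2$, the function $(1+\psi\bar v)^{-1}$ differs from the polynomial $\sum_{j<K}(-\psi\bar v)^j$ by at most $2\beta^K$. The polynomial has the same integral under $\alpha_\omega$ and $\alpha'_\omega$, and these measures have the same mass. The two inner integrals therefore differ by at most $4\beta^K|\alpha'_\omega|$. As $|v_\theta-\bar v|\le2V$, we obtain
\[
|\GG_{\alpha'}\Phi-\GG_\alpha\Phi|\le\eta\,\Phi .
\]
By \eqref{eq:path}, the logarithm of $\EE_0\Phi(\pi\Lambda^{1-t}\tilde\Lambda^t)$ has derivative at most $\eta$ in absolute value. This proves the first claim.

For \eqref{eq:match}, let $\theta''$ be a posterior draw based on $\Ex(\alpha)$. The pairs $(\theta,u)$ and $(\theta'',u)$ have the same law. By the triangle inequality,
\[
\ell\bigl(\tfrac12d(u_\theta,u_{\theta''})\bigr)\le\frac{c_\ell}2\bigl[\ell(d(u,u_\theta))+\ell(d(u,u_{\theta''}))\bigr].
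\]
Take expectations and use $Q_{\alpha'}\le e^\eta Q_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
(i) The mutual information is at most the largest Kullback--Leibler divergence from the law with $v=0$. The Gaussian part contributes $\alpha_\omega(\{0\})\norm{v_\theta}_\lambda^2/2$. For the Poisson part use $(1+x)\log(1+x)-x\le x^2$ with $x=\psi v_\theta$.

(ii) Conditioning on $Z$, we may assume that $Z$ is constant. Let $\mathcal I$ be the support of $(U,\theta)$. For each value $j$ of $U$, let $q_{[j]}$ be the sum of the corresponding coordinates of $q$, and let $\bar v_j$ be the $q$-weighted average of $v$ over them. Put
\[
\Phi(q)=-\sum_jq_{[j]}\log\frac{q_{[j]}}{|q|}.
\]
If $q$ is the law of $(U,\theta)$, then $\EE_0\Phi(q\Lambda^1)$ is the conditional entropy of $U$ given $\Ex(\alpha)$. Formula \eqref{eq:gen} gives
\begin{equation}\label{eq:ent}
-\GG_\alpha\Phi(q)=\iint\psi^{-2}\sum_jq_{[j]}(1+\psi\bar v_j)\log\frac{1+\psi\bar v_j}{1+\psi\bar v}\;\alpha_\omega(d\psi)\lambda(d\omega).
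\end{equation}
Put $\Gamma=\sum_jq_{[j]}(\bar v_j-\bar v)^2$. The integrand is nonnegative and equals $\Gamma/2$ at $\psi=0$. By $\log x\le x-1$ it is at most $\Gamma/(1+\psi\bar v)\le2\Gamma$. Hence
\[
-\GG_\alpha\Phi\le\frac b2\int\Gamma\,d\lambda=-\GG_{b\mathsf 1_0}\Phi .
\]
By \eqref{eq:path} with $\alpha'=b\mathsf 1_0$, the conditional entropy of $U$ given $\Ex(b\mathsf 1_0)$ is at most that given $\Ex(\alpha)$.
\end{proof}

\section{Probabilistic bounds}\label{app:B}

\begin{lemma}\label{lem:pilot}
Let $M=1$ and let $m\ge m_0(c_0,D)$, where in (iii) $m_0$ also depends on $W$ and $c$. Each of the following holds with probability at least $1-e^{-m^{1/3}}$, uniformly over the model.
\begin{enumerate}[(i)]
\item In the proof of Theorem~\ref{thm:up}, $\lfloor m/2\rfloor$ observations yield $p_0$ with $0\le p_0\le\tau^4$ and $|p_0-p_\theta|\le h_m$ almost everywhere.
\item In the proof of Theorem~\ref{thm:down}, white noise at level $(8m)^{-1/2}$ yields $g_0$ with $|g_0|\le1/2$ and $|g_0-g|\le2h_m$.
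\item In the proof of Theorem~\ref{thm:design}, either $\lfloor m/2\rfloor$ observations or white noise at level $c/\sqrt m$ yield $p_0$ with $|p_0-p_\theta|\le(W+3)h_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the partition of Assumption~\ref{ass:reg} for $h=h_m$. It has at most $\sqrt m/c_0$ cells, and $mh^{D+2}=\sqrt m$. By a union bound it suffices to show that each cell fails with probability $O(e^{-c'\sqrt m})$ for some $c'>0$.

(i) On each cell, $p_\theta(\cdot,t,\sigma)$ oscillates by at most $h/2$. In case (a) it equals $\frac12(1+\sigma g)\mathbf 1\{t<1\}$. In case (b) the variable $\tilde y-g(x)$ is independent of $x$ and has a density bounded by $1/2$.

Let $p_0(x,t,\sigma)$ be the fraction of the observations in the cell of $x$ with $\sigma\tilde y>t$, truncated at $\tau(t)^4$. Put $m_1=\lfloor m/2\rfloor$. By Chernoff's bound the cell contains at least $m_1c_0h^D/2$ points, except with probability $\exp(-m_1c_0h^D/8)$. Given such a count, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} shows that all the fractions are within $h/2$ of their means, except with probability $2\exp(-m_1c_0h^{D+2}/4)$.

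(ii) Average the observation over each cell and truncate to $[-1/2,1/2]$. The bias is at most $h$. The Gaussian error exceeds $h$ with probability at most $2\exp(-4mc_0h^{D+2})$.

(iii) On the product of a cell and a sign, $p_\theta$ oscillates by at most $(W+2)h$. This set has $\mu$-measure at least $c_0h^D/2$. Estimate the average of $p_\theta$ over it by the normalized frequency, or by the average of the white noise observation. By Bernstein's inequality or the Gaussian tail bound, the error exceeds $h$ with probability at most $2\exp(-c'mh^{D+2})$.
\end{proof}

\end{document}
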